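\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Sagnac networks and non--Newtonian gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terrestrial Sagnac interferometers have been proposed as probes of a
Yukawa force of range $\lambda\geq10^{14}$ m. We determine what they can
measure in this regime. The phase formula behind the existing forecasts
is incorrect, and we replace it by a sum rule. For a scalar force of any
range, the gravitational correction read by ring lasers, averaged over
the terrestrial ellipsoid, is $2\kappa G_\infty M/c^2$. Here $\kappa$ is
an elementary function of the semiaxes, and neither the density profile
nor the internal flows enter. Comparison with the orbital value of
$G_NM$ gives the strength $\alpha$, through a signal
$9.29\times10^{-10}\alpha/(1+\alpha)$ which persists as
$\lambda\to\infty$. Related rules cover an arbitrary surface and an
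unknown common calibration. The test is asymptotically optimal when the
interior of the Earth is unknown, and complete knowledge of the interior
gains at most a factor of about $1.5$. No new experimental limit is
claimed.
\end{abstract}
\maketitle

\section{Introduction}

Large ring lasers have brought Sagnac interferometry close to the level
at which the relativistic field of the Earth becomes visible in a
laboratory \cite{SW,Bosi}. It is therefore natural to ask what they can
say about a fifth force, described as usual by a Yukawa term of strength
$\alpha$ and range $\lambda$ \cite{FT}.

Very long ranges are difficult, because the new force then imitates a
change of the Newtonian constant. The departure from the inverse--square
law falls as $\lambda^{-2}$ \cite{FT}, and stellar orbits at the Galactic
Center, for instance, give only $|\alpha|\lesssim0.1$ at
$\lambda\sim2\times10^{15}$ m \cite{Grav}. If the mediator is an
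unscreened scalar, the Cassini time delay does much better, with a
resolution of about $10^{-5}$ \cite{Cassini,Peri}.

Camacho and Camacho--Galv\'an \cite{CC} argued that a vertical Sagnac
ring could reach $|\alpha|\sim10^{-4}$ for $\lambda\geq10^{14}$ m. The
GINGER collaboration has used their formula to forecast exclusion
regions at the levels $10^{-9}$ and $10^{-11}$ \cite{GINGER}. A separate
line of work computes the post--Newtonian response of a ring laser
\cite{Bosi,Tart} and applies it to Yukawa terms of range below the
radius of the Earth \cite{Capo}. The closest work to ours is that of
Tartaglia {\it et al.} \cite{Tart}, who orient the rings at maximum
signal and separate the de Sitter and Lense--Thirring terms by using two
latitudes. Their Earth is a sphere. They estimate the resulting error at
one part in $10^3$ of the relativistic signal, which corresponds to an
error of order $10^{-3}$ in $\alpha$.

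Our goal is to obtain a valid Sagnac test for $\lambda\geq10^{14}$ m
which needs no model of the Earth's interior, and to find the best
sensitivity that such a test can have. The results are the sum rules
(\ref{general}), (\ref{main}) and (\ref{second}), which hold to all
orders in the multipoles, in the flattening and in $\alpha$, and the
optimality of (\ref{main}). To our knowledge these are new.

\section{Sagnac networks and non--Newtonian gravity}

Let the Earth have a bounded density $\rho\geq0$ and mass $M$. Write
$s=|\bm x-\bm x'|$ and $\bm n=(\bm x-\bm x')/s$. The acceleration of a
test body is $\nabla U$, with
\begin{eqnarray}
U&=&U_N+\alpha G_\infty\int\rho\,\frac{e^{-s/\lambda}}{s}\,d^3x',
\nonumber\\
U_N&=&G_\infty\int\frac{\rho}{s}\,d^3x'.
\label{pot}
\end{eqnarray}
We put $G_N=G_\infty(1+\alpha)>0$. Since
$0\leq1-(1+y)e^{-y}\leq y^2/2$ for $y\geq0$,
\begin{equation}
|\nabla U-(1+\alpha)\nabla U_N|\leq\frac{|\alpha|G_\infty M}{2\lambda^2}.
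\label{degen}
\end{equation}
For $\lambda\geq10^{14}$ m the right side is at most about
$2\times10^{-14}|\alpha|$ m/s$^2$. Gravimeters and satellites thus
determine $G_NM$. To obtain $\alpha$ we need an instrument that
determines $G_\infty M$.

\subsection{The vertical ring}

The red shift cannot serve this purpose. In the device of \cite{CC},
light is guided around a vertical circle of radius $r_0$, along which
the beam splitter moves with local speed $u\ll c$. Both beams cover the
same closed path, apart from the arc travelled by the splitter. To first
order in $u$ their coordinate times differ by
$(2u/c^2)\oint dl/(1-U/c^2)$. In the proper time of the splitter this is
\begin{equation}
\Delta\tau=\frac{4\pi r_0u}{c^2}
\Bigl\{1+\frac{U_{\rm av}-U_0}{c^2}\Bigr\},
\label{vertical}
\end{equation}
where $U_{\rm av}$ is the mean of $U$ on the circle and $U_0$ is its
value at the splitter. By (\ref{degen}), replacing $U$ with the purely
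Newtonian potential $(1+\alpha)U_N$ changes the bracket by at most
$|\alpha|G_\infty Mr_0/(c^2\lambda^2)$. For $r_0=1$ m and
$\lambda=10^{14}$ m this is about $4\times10^{-31}|\alpha|$.

The fractional shift of order $\alpha$ found in \cite{CC} originates in
Eq.~(6) of that paper. There a factor which belongs to the small
potential difference is made to multiply the whole frequency. As a
consequence the shift in their Eq.~(12) survives even when $M=0$.

\subsection{A ring attached to the Earth}

Going beyond the red shift requires an assumption on how the force acts
on light. We take it to be mediated by a universally coupled scalar. The
physical metric is then conformal to a metric which, at the order needed
here, is that of general relativity with constant $G_\infty$ \cite{DEF}.
Light rays do not feel the conformal factor, so for every $\lambda$ they
follow the null curves of
\begin{eqnarray}
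ds^2&=&-\Bigl(1-\frac{2U_N}{c^2}\Bigr)c^2dt^2
-\frac{8}{c^2}\bm W\cdot d\bm x\,dt\nonumber\\
&&+\Bigl(1+\frac{2U_N}{c^2}\Bigr)d\bm x^2 .
\label{metric}
\end{eqnarray}
Here $\bm W=G_\infty\int\rho\,\bm v'\,d^3x'/s$, and $\bm v'$ is the
velocity of the matter. The post--Newtonian metric with parameter
$\gamma$ and no preferred frame \cite{Will} is also conformal to
(\ref{metric}), with $G_\infty=(1+\gamma)G_N/2$. Our results therefore
apply to it after the substitution $1+\alpha\to2/(1+\gamma)$.

The Earth is taken to be isolated and stationary in a frame rotating
with $\bm\Omega=\Omega\hat{\bm z}$. Steady internal flows are allowed.
We work to first post--Newtonian order, so the neglected terms are about
$10^{-9}$ of the corrections retained.

Put $\bm v=\bm\Omega\times\bm x$ and pass to the rotating frame by
$d\bm x\to d\bm x+\bm v\,dt$. Solving $ds^2=0$ gives
\begin{eqnarray}
dt&=&\frac1c\sqrt{h_{ij}dx^idx^j}+\frac{1}{c^2}\bm K\cdot d\bm x,
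\nonumber\\
h_{ij}&=&\Bigl(1+\frac{4U_N+v^2}{c^2}\Bigr)\delta_{ij}
+\frac{v_iv_j}{c^2},\nonumber\\
\bm K&=&\Bigl(1+\frac{4U_N+v^2}{c^2}\Bigr)\bm v-\frac{4\bm W}{c^2}.
\end{eqnarray}
Consider a small ring with area $\Sigma$, perimeter $P$ and unit normal
$\bm e$, all measured optically, that is, with $h_{ij}$. Its Sagnac
delay is
\begin{equation}
\Delta t=\frac{2}{c^2}\oint\bm K\cdot d\bm x
=\frac{4\Sigma}{c^2}\,\bm e\cdot\bm\omega ,
\end{equation}
where $2\bm\omega$ is the curl of $\bm K$ in the metric $h_{ij}$, in
orthonormal components.

At leading order this curl points along $\hat{\bm z}$. It therefore
equals $\nabla\times\bm K$ divided by the area element of the planes
$z=$ const, which is $1+(4U_N+\frac32v^2)/c^2$. Using
$\nabla v^2\times\bm v=2v^2\bm\Omega$ we have
\begin{eqnarray}
\nabla\times\bm K&=&2\bm\Omega\Bigl(1+\frac{4U_N+2v^2}{c^2}\Bigr)
\nonumber\\
&&+\frac{4}{c^2}(\nabla U_N\times\bm v-\nabla\times\bm W),
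\end{eqnarray}
and hence
\begin{equation}
\bm\omega=\Bigl(1+\frac{v^2}{2c^2}\Bigr)\bm\Omega
+\frac{2}{c^2}(\nabla U_N\times\bm v-\nabla\times\bm W).
\label{omega}
\end{equation}

A cavity containing $m$ wavelengths has the beat frequency
$mc^2\Delta t/P^2=4m(\Sigma/P^2)\,\bm e\cdot\bm\omega$. The ratio
$\Sigma/P^2$ depends only on the shape, and is $1/16$ for a square.
Counting beats during one sidereal day thus gives
$\bm e\cdot\bm\omega/\Omega$. No rod or clock is involved, so the
conformal factor cannot reenter. A ring oriented at maximum signal reads
$q=|\bm\omega|/\Omega$, which is
\begin{eqnarray}
q&=&1+\frac{v^2}{2c^2}-D,\nonumber\\
D&=&\frac{2}{c^2}\Bigl\{-\bm x_\perp\cdot\nabla U_N
+\frac{(\nabla\times\bm W)_z}{\Omega}\Bigr\},
\label{D}
\end{eqnarray}
where $\bm x_\perp$ is the part of $\bm x$ orthogonal to the axis.

For rigid rotation, $\bm v-\bm v'=s\,\bm\Omega\times\bm n$, and the last
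term of (\ref{omega}) becomes
\begin{equation}
\delta\bm\omega=-\frac{2G_\infty\Omega}{c^2}\int\rho\,
\frac{\hat{\bm z}-n_z\bm n}{s}\,d^3x'.
\label{rigid}
\end{equation}
In that case
\begin{equation}
D=\frac{2G_\infty}{c^2}\int\rho\,\frac{1-n_z^2}{s}\,d^3x'
=\frac{2}{c^2}\,\partial_z^2\chi ,
\label{Drigid}
\end{equation}
with $\chi=G_\infty\int\rho\,s\,d^3x'$.

As a check, a spherical Earth of radius $R$ and moment of inertia $I$
gives, at colatitude $\theta$,
\begin{equation}
D=\frac{2G_\infty M}{c^2R}\sin^2\theta
+\frac{G_\infty I}{c^2R^3}(3\cos^2\theta-1).
\end{equation}
These are the de Sitter and Lense--Thirring terms of \cite{Bosi,Tart}.
In Eq.~(8a) of \cite{Tart} both are printed with the opposite sign. Ours
is the sign required at the pole, where inertial frames are dragged
along with the Earth and a ring must read less than $\Omega$.

\subsection{Sum rules}

The field $\bm W$ depends on the interior in a way that the external
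potential does not reveal. It can be eliminated altogether. Let $S$ be a
smooth closed surface enclosing the matter. Let $\mu$ be the
distribution of a unit charge on a conductor of that shape, and let
$\langle\cdot\rangle$ denote the average over $\bm x\in S$ with weight
$\mu$.

The potential $\langle1/s\rangle$ is independent of $\bm x'$ inside $S$,
so $\langle\nabla(1/s)\rangle=0$. The order of the integrations over
$\bm x$ and $\bm x'$ may be exchanged, because $s^{-2}$ is locally
integrable. It follows that
\begin{equation}
\langle\nabla\times\bm W\rangle=0
\label{curl}
\end{equation}
for every bounded mass current.

A gravimeter measures $\bm g=\nabla U+\Omega^2\bm x_\perp$. Combining
(\ref{degen}), (\ref{D}) and (\ref{curl}), we find
\begin{equation}
1+\alpha=\frac{2\,\langle v^2-\bm x_\perp\cdot\bm g\rangle}
{c^2\,\langle D\rangle}.
\label{general}
\end{equation}
The error due to the finite range is at most
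$|\alpha|G_\infty MR/(c^2\lambda^2\langle D\rangle)$, where $R$ is the
largest distance from $S$ to the axis. This is about
$3\times10^{-15}|\alpha|$ at $\lambda=10^{14}$ m. Thus surface data
alone determine $\alpha$, for any shape and any interior.

On an ellipsoid the gravimeters are unnecessary. Let $S$ be given by
$Q(\bm x)\equiv x_\perp^2/a^2+z^2/b^2=1$, with $a\geq b$, and consider
the average
\begin{equation}
\langle F\rangle=\frac{1}{2\pi a^2b}\,
\frac{d}{d\tau}\int_{Q\leq\tau}F\,d^3x\,\Big|_{\tau=1}.
\label{homoeoid}
\end{equation}
This is the uniform average on the unit sphere, carried to $S$ by
stretching the axes. We adapt Newton's chord argument for ellipsoidal
shells \cite{Chandra}.

Fix $\bm x'$ inside $S$. The line $\bm x'+s\bm n$ meets $Q=\tau$ at the
roots $s_+>0>s_-$ of
\begin{equation}
Q(\bm n)s^2+2Bs+Q(\bm x')-\tau=0,
\label{roots}
\end{equation}
where $B=\bm x'_\perp\cdot\bm n_\perp/a^2+z'n_z/b^2$. Differentiation
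gives $ds_\pm/d\tau=\pm1/[Q(\bm n)(s_+-s_-)]$.

Let $w(\bm n)$ be an even function and $p(\bm x)$ a polynomial. Use
polar coordinates about $\bm x'$ in (\ref{homoeoid}), with solid angle
$do$, and pair $\bm n$ with $-\bm n$. The result is
\begin{equation}
\Bigl\langle\frac{w\,p}{s}\Bigr\rangle=\frac{1}{4\pi a^2b}
\int\frac{w(\bm n)}{Q(\bm n)}\,
\frac{s_+p_+-s_-p_-}{s_+-s_-}\,do,
\label{chord}
\end{equation}
with $p_\pm=p(\bm x'+s_\pm\bm n)$.

For $p=1$ the last fraction is unity, and the average does not depend on
$\bm x'$. The choice $w=1$ shows that (\ref{homoeoid}) is indeed the
average with weight $\mu$. For $w=1-n_z^2$ it is convenient to define
$\epsilon=a^2/b^2-1$ and
\begin{eqnarray}
\zeta&=&\frac{n_z^2}{b^2Q(\bm n)}
=\frac{(1+\epsilon)n_z^2}{1+\epsilon n_z^2},\nonumber\\
\overline{F}&=&\frac1b\int_0^1(1-\zeta)F(\zeta)\,dn_z .
\end{eqnarray}
Since $w/Q(\bm n)=a^2(1-\zeta)$, Eq.~(\ref{chord}) gives
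$\langle(1-n_z^2)/s\rangle=\overline{1}\equiv\kappa$, where
\begin{equation}
\kappa=\frac{1}{b\epsilon}\Bigl\{(1+\epsilon)
\frac{\arctan\sqrt\epsilon}{\sqrt\epsilon}-1\Bigr\}.
\label{kappa}
\end{equation}
For a sphere, $\kappa=2/(3R)$.

Inserting this in (\ref{Drigid}) we obtain
$\langle D\rangle=2\kappa G_\infty M/c^2$. By (\ref{curl}), departures
from rigid rotation do not alter this value. With
$\langle v^2\rangle=\frac23\Omega^2a^2$ we arrive at our main result,
\begin{equation}
\langle q\rangle=1+\frac{\Omega^2a^2}{3c^2}-\frac{D_0}{1+\alpha},
\qquad D_0=\frac{2\kappa G_NM}{c^2}.
\label{main}
\end{equation}
It holds for every density and every steady flow inside the ellipsoid.
In other words, the network weighs the Earth with the constant
$G_\infty$, although all its stations lie far inside the range of the
force. For $a=6378137$ m, $b=6356752$ m and $G_NM/c^2=4.43503$ mm,
\begin{equation}
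D_0=9.290\times10^{-10}.
\end{equation}

Equation (\ref{main}) requires an absolute calibration and the
astronomical value of $\Omega$. For a rigidly rotating Earth both
requirements can be removed. The fraction in (\ref{chord}) is symmetric
in $s_\pm$. By (\ref{roots}), $s_++s_-$ is linear in $\bm x'$ and
$s_+s_-$ is quadratic. If $p$ has degree $l$, the fraction is therefore
a polynomial of degree at most $l$ in $\bm x'$. Hence
$\langle pD\rangle$ involves only the mass moments of degree at most
$l$.

For $p=z^2/b^2$ the fraction is
\begin{equation}
\frac{1}{b^2}\Bigl\{\Bigl(z'-\frac{2n_zB}{Q(\bm n)}\Bigr)^2
+\frac{n_z^2\,[1-Q(\bm x')]}{Q(\bm n)}\Bigr\},
\end{equation}
and its mean over the azimuth of $\bm n$ is
\begin{equation}
\zeta+\zeta(1-2\zeta)\frac{x_\perp'^2}{a^2}
+(1-\zeta)(1-4\zeta)\frac{z'^2}{b^2}.
\end{equation}
Put $Y=1-3z^2/b^2$, so that $\langle Y\rangle=0$ and
$\langle Yv^2\rangle=\frac{4}{15}\Omega^2a^2$. Then
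\begin{eqnarray}
\frac{\langle Yq\rangle}{\langle q\rangle}
&=&\frac{2\Omega^2a^2}{15c^2}
-\frac{2\kappa_2G_NM}{(1+\alpha)c^2},\label{second}\\
\kappa_2&=&\overline{1-3\zeta}
-3m_\perp\,\overline{\zeta(1-2\zeta)}\nonumber\\
&&-3m_z\,\overline{(1-\zeta)(1-4\zeta)},\nonumber
\end{eqnarray}
where $m_\perp=\int\rho\,x_\perp^2d^3x/(Ma^2)$ and
$m_z=\int\rho\,z^2d^3x/(Mb^2)$.

These two numbers are fixed by observation. With the origin at the
center of mass, the quadrupole coefficient $J_2$ and the precession
constant $H$ give $m_\perp=J_2/H$ and
$m_z=(1+\epsilon)(\frac12-H)J_2/H$. Any factor common to all the
readings cancels on the left of (\ref{second}).

For a sphere, $\kappa_2=\frac{4}{15R}[1-3I/(2MR^2)]$, which is the
combination isolated in Eq.~(27) of \cite{Tart}. Equation (\ref{second})
extends it to a flattened Earth of arbitrary density. With
$I\simeq0.331MR^2$, the coefficient of $1/(1+\alpha)$ has magnitude
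$1.9\times10^{-10}$.

\subsection{The best possible network}

We now ask whether another arrangement could improve on (\ref{main}).
Place $N$ rings anywhere on the ellipsoid, with arbitrary normals
$\bm e_i$. Let each return $\bm e_i\cdot\bm\omega/\Omega$ with an
independent Gaussian error of standard deviation $\sigma$. The rotation
is rigid, $G_NM$ is known, and the density is unknown. The task is to
distinguish a strength $\alpha$ from general relativity.

Take $\alpha>0$ and an Earth of density $\rho$. Compare it with an Earth
without fifth force, whose density $\rho'$ is defined by
\begin{equation}
G_N\rho'=G_\infty\rho+\alpha G_\infty M\mu .
\end{equation}
The two have the same $G_NM$. Their readings differ by the contribution
of the surface layer to (\ref{rigid}).

The kernel of (\ref{rigid}) is symmetric in $\bm x$ and $\bm x'$, so
(\ref{chord}) applies with $p=1$. The transverse components vanish,
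because they are odd in $n_z$. The layer therefore adds the uniform
vector $-(2\kappa\alpha G_\infty M/c^2)\bm\Omega$ inside $S$, and by
continuity on $S$. For a sphere this is Thirring's dragging inside a
rotating shell \cite{Thirring}. For $\alpha<0$ we give the layer to the
other Earth. It may also be spread over a thin shell, with a relative
change that tends to zero with the thickness.

Every reading thus differs between the two hypotheses by at most
\begin{equation}
\delta=\frac{|\alpha|}{1+\alpha}\,D_0 .
\end{equation}
The two Gaussian distributions of the data have means at most
$\sqrt N\delta$ apart. By the Neyman--Pearson lemma, the two error
probabilities of any test add up to at least
\begin{equation}
{\rm erfc}\Bigl(\frac{\sqrt N\,\delta}{2\sqrt2\,\sigma}\Bigr).
\label{lower}
\end{equation}

To attain this bound we use two known results. A spherical $L$--design
is a set of points whose arithmetic mean integrates exactly all
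polynomials of degree at most $L$. Such sets exist with any number
$N\geq C_1L^2$ of points \cite{BRV}. For a function $F$ in the Sobolev
space $H^{3/2}$ of the sphere, their integration error is at most
$C_2L^{-3/2}\|F\|_{H^{3/2}}$ \cite{HS}. Both constants are absolute.

Stretch such a design onto $S$, with $L$ of order $\sqrt N$, and orient
every ring at maximum signal. Since
$\nabla^4\chi=-8\pi G_\infty\rho$, a square integrable density gives
$\chi\in H^4_{\rm loc}$. By (\ref{Drigid}), $D\in H^2_{\rm loc}$, and its
trace on $S$ belongs to $H^{3/2}$, with norm bounded by a constant times
$\|\rho\|_{L^2}$.

The mean of the $N$ readings therefore differs from (\ref{main}) by a
bias $O(N^{-3/4})$, uniformly over densities of bounded $L^2$ norm. This
is asymptotically negligible beside its noise $\sigma/\sqrt N$. A
threshold midway between the two values predicted by (\ref{main}) then
attains (\ref{lower}) as $N\to\infty$ with $\sqrt N\delta/\sigma$ fixed.
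Hence the plain average is asymptotically optimal among all positions,
orientations and methods of analysis.

Small networks can already be exact. On a sphere, suppose that $\rho$
contains only harmonics of degree at most $L-2$, with arbitrary radial
profiles. Two derivatives raise the degree by at most two, so $D$ has
degree at most $L$ and the bias vanishes. The twelve vertices of an
icosahedron, for which $L=5$, suffice for densities of angular degree up
to three.

Finally, suppose that $\rho$ is known completely. The general
relativistic Earth with the same $\rho$ and the same $G_N$ has the same
gravity field, within (\ref{degen}). Since
$|\hat{\bm z}-n_z\bm n|\leq1$, Eq.~(\ref{rigid}) shows that no reading
differs between the two by more than
\begin{equation}
\frac{2|\alpha|U_N}{c^2}\leq1.4\times10^{-9}\,\frac{|\alpha|}{1+\alpha}.
\label{ceiling}
\end{equation}
The number is that of the geopotential at the poles. This ceiling is
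only about $1.5$ times the signal of (\ref{main}).

\section{Conclusions}

The detection of a scalar fifth force with $\lambda\geq10^{14}$ m depends
on the combined relative resolution $\sigma/\sqrt N$ of the network. By
(\ref{main}), the signal exceeds one standard deviation when
\begin{equation}
\frac{|\alpha|}{1+\alpha}>1.08\times10^{9}\,\frac{\sigma}{\sqrt N}.
\label{feasible}
\end{equation}
By (\ref{lower}) the constant cannot be lowered without information on
the interior. By (\ref{ceiling}) it cannot be brought below
$7\times10^8$ even with complete information. The corresponding constant
in the forecast of \cite{GINGER} is unity, so at long range that forecast
is too optimistic by about nine orders of magnitude.

Let us turn to the values of $\alpha$ within reach. A combined
resolution of $10^{-11}$, the figure expected for GINGER \cite{GINGER},
corresponds to $|\alpha|\sim10^{-2}$. The level $10^{-4}$ sought in
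\cite{CC} requires $10^{-13}$, and matching Cassini requires $10^{-14}$.
The last two levels lie below the error $10^{-3}$ of the spherical
approximation. The sum rules remove that error without introducing a
model of the interior.

The advance is theoretical. We have analyzed no data, and for an
unscreened scalar the Cassini bound remains stronger than these
instruments are expected to give in the near future. A real measurement
must also deal with tides, polar motion, instrumental biases and the
lack of stations at sea. It must allow for the solar de Sitter
precession as well, which contributes about $4\times10^{-11}$ to $q$.
That term is the same at every station and cancels in (\ref{second}).

In summary, a network of Sagnac interferometers on the Earth measures
$G_\infty M$ whatever the range of the scalar force and the structure of
the planet. It thereby tests the region $\lambda\geq10^{14}$ m at first
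order in $\alpha$, with the optimal sensitivity (\ref{feasible}).

\end{document}
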